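\documentclass[letterpaper,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Bo}{\mathrm{Bo}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\n}{\mathbf{\hat n}}
\newcommand{\e}{\mathbf{\hat e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\allowdisplaybreaks

\begin{document}
\title{A Sharp Variational Characterization of\\ Capillary Sloshing in Containers with Cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{fluid sloshing, surface tension, zero contact angle, cuspidal edge, min-max principle, Weyl's law}
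\subjclass[2020]{49R05, 76B45, 35P20}

\begin{abstract}
We study the linear sloshing of an ideal fluid with surface tension when the fluid domain is not Lipschitz. The meniscus may be curved, the contact angle may vanish, and the wetted wall need have no regularity. Suppose that the depth at distance $t$ from the contact line is comparable to a nondecreasing Lipschitz function $h(t)$. We prove that the variational principle of Tan, Hohenegger, and Osting has a minimizer if and only if $\int_0^1t^2h(t)^{-1}\,dt<\infty$, in which case it yields a complete system of modes with frequencies tending to infinity. For a pinned contact line, such a system exists if and only if $h(t)/t^4\to\infty$ as $t\to0$. In both cases, the frequencies obey Weyl's law if and only if $h(t)/t^{5/2}\to\infty$. For power cusps at and beyond this last threshold, we find the asymptotic law that replaces it.
\end{abstract}

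\maketitle

\section{Introduction}
The natural frequencies of a liquid in a tank determine which motions of the tank will set the liquid sloshing. In a spacecraft, where gravity is weak, they are governed mainly by surface tension. Many propellants wet the tank almost perfectly, so that the meniscus meets the wall tangentially and the liquid ends in a thin cusp along the whole contact line. Cusps also arise in design: some of the shallow containers that maximize the fundamental frequency in \cite{THO21} have a bottom tangent to the free surface at the rim.

The variational theory of sloshing with surface tension has been developed for Lipschitz fluid domains, and so leaves out both situations. In this paper, we determine how thin the edge of the liquid can be before that theory fails.

\subsection{The sloshing problem.}
Let $\Sigma\subset\R^3$ be a smooth embedded surface with unit normal $\n$. The free surface at rest, $\F$, is a connected, relatively compact Lipschitz domain in $\Sigma$. Its boundary $\partial\F\ne\emptyset$ is the contact line, and $d(x)$ is the geodesic distance from $x\in\F$ to $\partial\F$. We fix $z_0>0$ so that $(x,z)\mapsto x+z\n(x)$ is a diffeomorphism for $x$ near $\overline\F$ and $|z|\le z_0$. The fluid occupies a bounded connected open set $\D\subset\R^3$ that coincides with $\{z<0\}$ near each point of $\F$. We assume no regularity of the wall $\B=\partial\D\setminus\overline\F$.

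A mode of frequency $\omega$ consists of a velocity potential $\Phi$ and a normal displacement $\xi$ satisfying, in dimensionless variables,
\begin{subequations}\label{eq:slosh}
\begin{alignat}{2}
\Delta\Phi&=0&&\qquad\text{in }\D,\\
\partial_\n\Phi&=0&&\qquad\text{on }\B,\\
\partial_\n\Phi&=\omega\xi&&\qquad\text{on }\F,\\
q\xi-\frac1\Bo\Delta_\F\xi&=\omega\Phi&&\qquad\text{on }\F,\\
\partial_\e\xi+\chi\xi=0\ \ \text{(\emph{free edge})}\quad\text{or}\quad\xi&=0\ \ \text{(\emph{pinned edge})}&&\qquad\text{on }\partial\F.
\end{alignat}
\end{subequations}
Here $\Bo\in(0,\infty)$ is the Bond number, $\e$ is the outward conormal of $\F$, $q\in L^\infty(\F)$, and $\chi\in L^\infty(\partial\F)$. The problem studied in \cite{THO17} has $\F$ flat, $q=1$, $\chi=0$, and a free edge.

Put $V=H^1(\F)$ for a free edge and $V=H_0^1(\F)$ for a pinned edge. Let $\dot H^1(\D)$ consist of the $\Phi\in H^1_{\rm loc}(\D)$ with $\nabla\Phi\in L^2(\D)$. Such functions have traces in $L^2_{\rm loc}(\F)$, and we write $\langle\Phi,\xi\rangle=\int_\F\Phi\xi\,dA$ when the product is integrable. Define
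\[
X=\dot H^1(\D)/\R,\qquad Y=\Big\{\xi\in V\colon\int_\F\xi\,dA=0\Big\},\qquad\HH=X\times Y,
\]
and the kinetic and potential energies
\[
D[\Phi]=\frac12\int_\D|\nabla\Phi|^2,\qquad
S[\xi]=\frac12\int_\F\Big(q\xi^2+\frac1\Bo|\nabla\xi|^2\Big)+\frac1{2\Bo}\int_{\partial\F}\chi\xi^2.
\]
We assume throughout that the equilibrium is stable, meaning that $S[\xi]\ge c\|\xi\|_{H^1(\F)}^2$ on $Y$ for some $c>0$. This is automatic if $q=1$ and $\chi=0$. Let $(\cdot,\cdot)_D$ and $(\cdot,\cdot)_S$ be the symmetric bilinear forms of $2D$ and $2S$. A pair $(\Phi,\xi)\in\dot H^1(\D)\times V$ is a \emph{weak solution} of \eqref{eq:slosh} if
\begin{equation}\label{eq:weak}
(\Phi,f)_D=\omega\langle f,\xi\rangle,\qquad(\xi,g)_S=\omega\langle\Phi,g\rangle\qquad\text{for all }(f,g)\in\dot H^1(\D)\times V.
\end{equation}

\subsection{Earlier results.}
For a Lipschitz domain with a flat free surface, a vertical wall at the contact line, and a free edge, Tan, Hohenegger, and Osting \cite[Theorem 1.1]{THO17} proved that
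\begin{equation}\label{eq:VF}
\inf_{(\Phi,\xi)\in\HH}\ D[\Phi]+S[\xi]\qquad\text{subject to}\quad\langle\Phi,\xi\rangle=1
\end{equation}
is attained at a fundamental mode. They obtained the higher modes by successive minimization, and in \cite{THO21} they adapted the principle to pinned edges. An older formulation, found in the books \cite{Mys87,KK01}, allows curved menisci; see Section~\ref{sec:compare}, and see \cite{Cas26} for recent computations at positive contact angles. Suslina \cite{Sus86,Sus21} established the leading asymptotics of the frequencies in piecewise smooth domains.

Cusps have been studied in the absence of surface tension, where the problem is of Steklov type. Nazarov and Taskinen \cite{NT10} showed that a cuspidal edge can create essential spectrum, and Martin \cite{Mar13} showed that the spectrum fills $[0,\infty)$ if the edge is sharp enough. Weyl's law for the Steklov problem holds on Lipschitz domains \cite{Roz23} and on surfaces with slow cusps \cite{KLP}. We know of no corresponding spectral theory for cuspidal edges with surface tension.

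\subsection{Main results.}
A \emph{profile} is a nondecreasing Lipschitz function $h\colon[0,\infty)\to[0,z_0]$ with $h(t)>0$ for $t>0$. It defines the layer
\[
\LL_h=\{x+z\n(x)\colon x\in\F,\ -h(d(x))<z<0\}.
\]
We say that $\D$ is \emph{deeper than} $h$ if $\LL_h\subset\D$. We say that $\D$ is \emph{somewhere shallower than} $h$ if $\D\cap U\subset\LL_h$ for some open set $U\subset\R^3$ that meets $\partial\F$. The profile is \emph{admissible} if
\begin{equation}\label{eq:adm}
\int_0^1\frac{t^2}{h(t)}\,dt<\infty\quad\text{(free edge)},\qquad\qquad
\lim_{t\to0}\frac{h(t)}{t^4}=\infty\quad\text{(pinned edge)}.
\end{equation}
For $m\ge1$, set
\begin{equation}\label{eq:minmax}
\omega_m=\inf_W\ \max_{(\Phi,\xi)\in W\setminus\{0\}}\frac{D[\Phi]+S[\xi]}{\langle\Phi,\xi\rangle},
\end{equation}
where $W$ runs over the $m$-dimensional subspaces of $\HH$ such that $\langle\Phi,\xi\rangle$ is defined and positive on $W\setminus\{0\}$. In particular, $\omega_1$ is the infimum \eqref{eq:VF}.

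\begin{theorem}\label{thm:main}
{\rm(a)} Suppose that $\D$ is deeper than an admissible profile. Then every infimum in \eqref{eq:minmax} is attained, and $0<\omega_1\le\omega_2\le\cdots\to\infty$ are exactly the positive eigenvalues of \eqref{eq:slosh}, repeated according to multiplicity. There are corresponding weak solutions $(\Phi_m,\xi_m)$ such that
\[
\langle\Phi_j,\xi_k\rangle=\delta_{jk},\qquad D[\Phi_m]+S[\xi_m]=\omega_m,
\]
and the $\xi_m$ form an orthogonal basis of $(Y,(\cdot,\cdot)_S)$. In particular, $(\Phi_1,\xi_1)$ minimizes \eqref{eq:VF}.

{\rm(b)} Suppose that $\D$ is somewhere shallower than a profile $h$ that is not admissible. For a free edge, $\omega_m=0$ for all $m$. For a pinned edge,
\[
\sup_m\omega_m^2\le C\liminf_{t\to0}\frac{h(t)}{t^4}<\infty.
\]
In either case the conclusion of {\rm(a)} fails, and if $\omega_1=0$ then \eqref{eq:VF} has no minimizer.
\end{theorem}

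Thus \eqref{eq:adm} is necessary and sufficient when the depth near the contact line is comparable to $h(d)$. For depth comparable to $d^\alpha$, it reads $\alpha<\alpha_*$, where
\[
\alpha_*=3\quad\text{(free edge)},\qquad\alpha_*=4\quad\text{(pinned edge)}.
\]
Lipschitz containers are covered by $\alpha=1$, and a nondegenerate zero contact angle by $\alpha=2$.

Theorem~\ref{thm:mono} gives strict domain monotonicity of every $\omega_m$. Theorem~\ref{thm:weyl} shows that $h(t)/t^{5/2}\to\infty$ is necessary and sufficient, in the same sense, for Weyl's law. Theorem~\ref{thm:edge} gives the leading asymptotics, with its constant, in the whole remaining range $5/2\le\alpha<\alpha_*$. There $\omega_m^2$ grows like $m^{4-\alpha}$, compared with $m^{3/2}$ in a Lipschitz container.

\subsection{Outline.}
Section~\ref{sec:angle} relates our hypotheses to the contact angle. Section~\ref{sec:prelim} contains the estimates near the contact line, from which we deduce Theorem~\ref{thm:main} in Section~\ref{sec:proof}. High frequencies are treated in Section~\ref{sec:asymp}, and Section~\ref{sec:disc} lists some open questions.

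\section{Contact angle and its relation with the depth profile}\label{sec:angle}
We distinguish two kinds of contact between the meniscus and the wall.

\begin{enumerate}
\item \emph{Lipschitz contact.} Let $\D$ be a Lipschitz domain. Nearby points $x\in\F$ and $y\in\partial\D\setminus\F$ are joined in $\partial\D$ by a path of length at most $C|x-y|$. This path meets $\partial\F$, so $d(x)\le C|x-y|$. The inward normal segment of length $c\,d(x)$ at $x$ therefore stays in $\D$ if $c$ is small, and $\D$ is deeper than $c\min(t,1)$. Moreover $\dot H^1(\D)=H^1(\D)$, and $X$ can be identified with the potentials of mean zero on $\F$. Hence Theorem~\ref{thm:main}(a) contains \cite[Theorem 1.1]{THO17}.

\item \emph{Zero contact angle.} Let $\partial\F$ be smooth. We say that $\D$ has an \emph{edge of order} $\alpha>1$ if, in a neighborhood of $\partial\F$ in $\R^3$, it coincides with
\begin{equation}\label{eq:power}
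\{x+z\n(x)\colon x\in\F,\ -\beta(x)d(x)^\alpha<z<0\},
\end{equation}
where $\beta$ is continuous and positive on $\overline\F$. Such a domain is deeper than one profile, and somewhere shallower than another, both of which are multiples of $t^\alpha$ near $0$. If a smooth wall meets $\F$ at contact angle zero, and the two surfaces have different normal curvatures in the direction $\e$ at every point of $\partial\F$, then Taylor's formula gives an edge of order $2$.
\end{enumerate}

Linearizing the requirement that the contact angle keep its static value $\theta_s$ gives a condition of the form $\sin\theta_s\,\partial_\e\xi+\varkappa\xi=0$, with $\varkappa$ a combination of these two normal curvatures \cite{Mys87,KK01}. For $0<\theta_s<\pi$, this is the free edge condition. For $\theta_s=0$, the coefficient $\varkappa$ is the difference of the curvatures, and one formally obtains the pinned condition. The latter also models a brimful container \cite{BS79}. We take the linear problem \eqref{eq:slosh} as given and treat both conditions in every geometry.

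\section{Preliminary results}\label{sec:prelim}
Fix a smooth function $\rho\colon[0,\infty)\to[0,1]$ with $\rho=1$ on $[0,1/2]$ and $\rho=0$ on $[3/4,\infty)$. Write $\F_\eps=\{x\in\F\colon d(x)<\eps\}$, $R=(0,1)^2$, and
\[
\Omega_h=\{(s,t,z)\colon(s,t)\in R,\ -h(t)<z<0\}.
\]
In statements about the model domain $\Omega_h$, the bound $h\le z_0$ is not needed. In an integral over a part of $\{z=0\}$, $\Phi$ denotes the trace.

Since $\F$ is Lipschitz, each point of $\partial\F$ has arbitrarily small neighborhoods whose intersection with $\F$ has bi-Lipschitz coordinates $(s,t)\in R$ with $t/c\le d\le ct$ for some $c\ge1$. We call these \emph{boundary charts}. Over such a chart, $(s,t,z)$ are bi-Lipschitz coordinates in which
\begin{equation}\label{eq:chart}
\Omega_{h_-}\subset\LL_h\subset\Omega_{h_+},\qquad h_-(t)=h(t/c),\quad h_+(t)=h(ct).
\end{equation}
Each of $h_\pm$ is admissible if and only if $h$ is.

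\subsection{Estimates in a thin layer.}
\begin{lemma}\label{lem:avg}
Let $\Phi\in\dot H^1(\Omega_h)$, and let $u(s,t)=\int_0^1\Phi(s,t,-\sigma h(t))\,d\sigma$ be its depth average. Almost everywhere in $R$,
\[
|\Phi(s,t,0)-u|^2\le h\int_{-h}^0\Phi_z^2\,dz,\qquad
h|\nabla u|^2\le(1+h'^2)\int_{-h}^0|\nabla\Phi|^2\,dz.
\]
\end{lemma}
\begin{proof}
We have $|\Phi(s,t,0)-u|\le\int_{-h}^0|\Phi_z|\,dz$, as well as $u_s=\int_0^1\Phi_s\,d\sigma$ and $u_t=\int_0^1(\Phi_t-\sigma h'\Phi_z)\,d\sigma$. Apply the Cauchy--Schwarz inequality to each.
\end{proof}

In a sharp cusp the trace of $\Phi$ need not be square integrable, so we estimate the product $\Phi\xi$ directly. Put $\Omega'=\Omega_h\cap\{t>1/2\}$ and $\|\Phi\|_*=\|\nabla\Phi\|_{L^2(\Omega_h)}+|\int_{\Omega'}\Phi|$.

\begin{lemma}\label{lem:tail}
Let $h$ be admissible. There are finite numbers $\delta(\eps)$, $0<\eps\le1$, with $\delta(\eps)\to0$ as $\eps\to0$, such that
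\[
\int_{R\cap\{t<\eps\}}|\Phi\xi|\le\delta(\eps)\,\|\Phi\|_*\,\|\xi\|_{H^1(R)}
\]
for all $\Phi\in\dot H^1(\Omega_h)$ and $\xi\in H^1(R)$, where $\xi=0$ on $\{t=0\}$ in the pinned case.
\end{lemma}
\begin{proof}
The set $\Omega'$ is a bi-Lipschitz image of a cube. By the Poincar\'e and trace inequalities, $\|\Phi\|_*$ controls the norms of $\Phi$ in $H^1(\Omega')$ and in $L^2(R\cap\{t>1/2\})$. We may therefore assume that $\eps\le1/2$ and replace $\Phi$ by $\rho(t)\Phi$. The depth average then satisfies $u(s,1)=0$.

For almost every $s$, let $G(t)=\sup_{0<\tau<t}|\xi(s,\tau)|$, so that $G(1)\le C\|\xi(s,\cdot)\|_{H^1(0,1)}$. Since $\int_0^\eps\xi^2\,dt\le\eps G(1)^2$, Lemma~\ref{lem:avg} gives
\[
\int_{R\cap\{t<\eps\}}|\Phi-u|\,|\xi|\le C\sqrt\eps\,\|\Phi\|_*\|\xi\|_{H^1(R)}.
\]
Next, set $w_\eps(t)=\min(t,\eps)^2/h(t)$. From $|u(s,\tau)|\le\int_\tau^1|u_t|\,dt$ and Fubini's theorem,
\begin{equation}\label{eq:fubini}
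\int_0^\eps|u\xi|\,d\tau\le\int_0^1|u_t|\min(t,\eps)G(t)\,dt
\le\Big(\int_0^1hu_t^2\,dt\Big)^{1/2}\Big(\int_0^1w_\eps G^2\,dt\Big)^{1/2}.
\end{equation}
For a free edge, the last integral is at most $G(1)^2\int_0^1w_\eps$. By \eqref{eq:adm} and dominated convergence, $\int_0^1w_\eps$ is finite and tends to $0$ with $\eps$.

For a pinned edge, $G(t)\le\int_0^t|\xi_t|$, and Hardy's inequality gives
\[
\int_0^1w_\eps G^2\,dt\le4\sup_{0<t<1}\big(t^2w_\eps(t)\big)\int_0^1\xi_t^2\,dt.
\]
For every $r\in(0,1)$, the supremum is at most $\max\{\sup_{t<r}t^4/h(t),\ \eps^2/h(r)\}$. By \eqref{eq:adm}, it is finite and tends to $0$ with $\eps$.

In both cases, we finish by integrating \eqref{eq:fubini} in $s$ and using the Cauchy--Schwarz inequality and Lemma~\ref{lem:avg}.
\end{proof}

\subsection{Compactness of the coupling.}
Fix a ball with closure in $\D$, and represent each element of $X$ by the function with mean zero on this ball. If $\Omega\subset\D$ is a bi-Lipschitz image of a cube, then joining it to the fixed ball by a finite chain of balls and applying the Poincar\'e inequality on each gives
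\begin{equation}\label{eq:chain}
\|\Phi\|_{H^1(\Omega)}\le C_\Omega\|\nabla\Phi\|_{L^2(\D)}.
\end{equation}
It follows that $X$ is a Hilbert space under $(\cdot,\cdot)_D$. By stability, $Y$ is a Hilbert space under $(\cdot,\cdot)_S$.

\begin{lemma}\label{lem:compact}
Suppose that $\D$ is deeper than an admissible profile. Then $\Phi\xi\in L^1(\F)$ for all $(\Phi,\xi)\in\dot H^1(\D)\times V$, and the identity $(\Phi,T\xi)_D=\langle\Phi,\xi\rangle$ defines a compact injective operator $T\colon Y\to X$.
\end{lemma}
\begin{proof}
Finitely many boundary charts cover $\F_\eps$ for all small $\eps$. In each of them, apply Lemma~\ref{lem:tail} to $h_-$ and use \eqref{eq:chain} on $\Omega'$. This gives
\[
\int_{\F_\eps}|\Phi\xi|\le\delta_1(\eps)\|\nabla\Phi\|_{L^2(\D)}\|\xi\|_{H^1(\F)},\qquad\delta_1(\eps)\to0.
\]
The set $\F\setminus\F_\eps$ is compact in $\F$, so \eqref{eq:chain} and the usual trace inequality give
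\[
\int_{\F\setminus\F_\eps}|\Phi\xi|\le C_\eps\|\nabla\Phi\|_{L^2(\D)}\|\xi\|_{L^2(\F)}.
\]
Thus $\Phi\xi$ is integrable and $T$ is bounded. The operator defined by integrating over $\F\setminus\F_\eps$ only is compact, by Rellich's theorem, and it converges to $T$ in norm as $\eps\to0$. Finally, every function in $C_c^\infty(\F)$ is the trace of an element of $\dot H^1(\D)$, so $T\xi=0$ implies $\xi=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and domain monotonicity}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(a)}]
By Lemma~\ref{lem:compact}, $Y$ has an orthonormal basis $(g_j)$ with $T^*Tg_j=\sigma_j^2g_j$, where $\sigma_1\ge\sigma_2\ge\cdots>0$ and $\sigma_j\to0$. The vectors $f_j=Tg_j/\sigma_j$ are orthonormal in $X$. Each element of $\HH$ can be written uniquely as
\[
\Phi=\Phi^\perp+\sum_j(a_j+b_j)f_j,\qquad\xi=\sum_j(a_j-b_j)g_j,
\]
with $\Phi^\perp$ orthogonal to all the $f_j$. In these coordinates,
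\begin{equation}\label{eq:diag}
D[\Phi]+S[\xi]=D[\Phi^\perp]+\sum_j(a_j^2+b_j^2),\qquad
\langle\Phi,\xi\rangle=\sum_j\sigma_j(a_j^2-b_j^2).
\end{equation}
Every $m$-dimensional subspace contains a nonzero element with $a_1=\dots=a_{m-1}=0$, and this element satisfies $\langle\Phi,\xi\rangle\le\sigma_m(D[\Phi]+S[\xi])$. On the span of $(f_1,g_1),\dots,(f_m,g_m)$, the coupling is positive definite and the maximum in \eqref{eq:minmax} equals $1/\sigma_m$. Hence $\omega_m=1/\sigma_m$, and the infimum is attained.

Set $(\Phi_m,\xi_m)=\sqrt{\omega_m}\,(f_m,g_m)$. The stated normalizations follow, and
\begin{equation}\label{eq:TT}
\Phi_m=\omega_mT\xi_m,\qquad\xi_m=\omega_mT^*\Phi_m.
\end{equation}
Since $\xi_m$ has mean zero, the first identity is the first equation in \eqref{eq:weak}. The second says that the functional $g\mapsto(\xi_m,g)_S-\omega_m\langle\Phi_m,g\rangle$ on $V$ vanishes on $Y$. It is thus a multiple of $\int_\F g$, and we make it vanish on $V$ by adding a constant to $\Phi_m$. Conversely, take a nonzero weak solution with $\omega>0$. Testing with $f=1$ shows that $\xi\in Y$, and $\xi\neq0$ because otherwise \eqref{eq:weak} forces $\Phi=0$. The analogue of \eqref{eq:TT} then gives $T^*T\xi=\omega^{-2}\xi$. Since $\xi$ determines $\Phi$, the eigenvalues and multiplicities are as claimed.
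\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(b)}]
Since $h$ is not admissible, $h(0)=0$. We can therefore choose a boundary chart so small that the part of $\LL_h$ beneath it has its closure in $U$. Let $f,g\ge0$ be Lipschitz functions on $R$ that vanish near the sides $s=0$, $s=1$, and $t=1$, with $g=0$ on $\{t=0\}$ in the pinned case, and with $\int_Rfg>0$. Extend them by zero to $\F$. Put $\xi=g$, and let $\Phi(x+z\n(x))=f(x)$ on $\D\cap U$ and $\Phi=0$ on the rest of $\D$. Then $\Phi\in\dot H^1(\D)$, and by \eqref{eq:chart} and the Poincar\'e inequality,
\[
D[\Phi]\le C\int_Rh_+|\nabla f|^2,\qquad\|\xi\|_{H^1(\F)}^2\le C\int_R|\nabla g|^2,\qquad\langle\Phi,\xi\rangle\ge C^{-1}\int_Rfg.
\]
After multiplying $\Phi$ by a suitable positive constant, we obtain
\begin{equation}\label{eq:trial}
\left(\frac{D[\Phi]+\|\xi\|_{H^1(\F)}^2}{\langle\Phi,\xi\rangle}\right)^2\le C\,\mathcal R(f,g),\qquad
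\mathcal R(f,g)=\frac{\int_Rh_+|\nabla f|^2\int_R|\nabla g|^2}{\big(\int_Rfg\big)^2}.
\end{equation}
Take $m+1$ such pairs $(f_i,g_i)$, with different pairs having disjoint supports. On the span of the resulting pairs $(\Phi,\xi)$, the energy and the coupling are both diagonal, and the condition $\int_\F\xi=0$ leaves at least $m$ dimensions. Since $S[\xi]\le C\|\xi\|^2_{H^1(\F)}$, we get $\omega_m^2\le C\max_i\mathcal R(f_i,g_i)$, with $C$ independent of $m$.

Fix a nonzero $\varphi\ge0$ in $C_c^\infty(R)$. The $\lfloor1/r\rfloor$ disjointly supported functions
\begin{equation}\label{eq:bumps}
f_i=g_i=\varphi(s/r-i,\,t/r),\quad0\le i<\lfloor1/r\rfloor,\qquad\text{satisfy}\qquad\mathcal R(f_i,g_i)\le C\frac{h_+(r)}{r^4}.
\end{equation}
Letting $r\to0$ along a suitable sequence proves the assertion for a pinned edge.

For a free edge, $I_r=\int_r^{1/2}t^2/h_+(t)\,dt\to\infty$ as $r\to0$. Define
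\[
u_r(t)=\int_{\max(t,r)}^{1/2}\frac{\tau\,d\tau}{h_+(\tau)}\quad(t\le1/2),\qquad u_r(t)=0\quad(t>1/2).
\]
Then $\int_0^1h_+u_r'^2=\int_0^1u_r=I_r$. For any nondecreasing weight $w\ge0$ and any $u$ with $u(1)=0$, we have $w(t)u(t)^2\le w(t)\int_t^1u'^2\le\int_0^1wu'^2$, and so
\begin{equation}\label{eq:wP}
\int_0^1wu^2\le\int_0^1wu'^2.
\end{equation}
Choose nonzero $\psi_0,\dots,\psi_m\ge0$ in $C_c^\infty(0,1)$ with disjoint supports, and let $f_i=\psi_i(s)u_r(t)$ and $g_i=\psi_i(s)\rho(t)$. By \eqref{eq:wP}, $\mathcal R(f_i,g_i)\le C_m/I_r\to0$. Hence $\omega_m=0$.

Finally, a pair in $\HH$ with zero energy has $\xi=0$, so it cannot satisfy the constraint in \eqref{eq:VF}.
\end{proof}

\begin{remark}\label{rem:NT}
Without surface tension, the Rayleigh quotient is $\int_\D|\nabla\Phi|^2/\int_\F\Phi^2$. On the functions \eqref{eq:bumps} it is $O(h_+(r)/r^2)$, so discreteness is already lost at an edge of order $2$; compare \cite{NT10}. For $2\le\alpha<\alpha_*$, an arbitrarily small surface tension restores it.
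\end{remark}

The following comparison goes back to Moiseev \cite{Moi64} for gravity waves. With surface tension, the weak inequality for $m=1$ and Lipschitz domains is proved in \cite{THO17}.

\begin{theorem}\label{thm:mono}
Let $\tilde\D\subset\D$ be fluid domains with the same $\F$, $V$, and $S$, and let $\tilde\D$ be deeper than an admissible profile. Then $\omega_m(\tilde\D)\le\omega_m(\D)$ for all $m$. All these inequalities are strict if $\D\setminus\tilde\D$ has positive volume.
\end{theorem}
\begin{proof}
Let $W$ be the span of the first $m$ modes of $\D$. Restriction to $\tilde\D$ preserves $S[\xi]$ and $\langle\Phi,\xi\rangle$, and is therefore injective on $W$. It does not increase $D[\Phi]$, so \eqref{eq:minmax} gives the inequality. The potential of a nonzero element of $W$ is harmonic and nonconstant, so its gradient vanishes only on a null set. If $\D\setminus\tilde\D$ has positive volume, the quotient thus decreases strictly at each point of the unit sphere of $W$, which is compact.
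\end{proof}

\subsection{Comparison to earlier variational formulations.}\label{sec:compare}
The existence proof in \cite{THO17} uses the compactness of the trace $H^1(\D)\to L^2(\F)$. The functions \eqref{eq:bumps} show that this map is not compact at an edge of order $2$, and is not bounded at an edge of higher order. Lemma~\ref{lem:tail} replaces it by using the regularity of $\xi$ to compensate for the growth of $\Phi$.

Kopachevsky and Krein \cite{KK01} minimize $S[\xi]/D[\varphi]$, where $\varphi$ solves the Neumann problem with datum $\xi$ on $\F$. In our notation $\varphi=T\xi$, and the successive minima are $\sigma_m^{-2}=\omega_m^2$. For Lipschitz domains, the discreteness and completeness in Theorem~\ref{thm:main}(a) are therefore part of their theory, and passing from a compact $T$ to \eqref{eq:minmax} is the standard singular value decomposition. The new content of the theorem is the exact condition \eqref{eq:adm}.

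\section{Asymptotics}\label{sec:asymp}
In this section, $\D$ is deeper than some admissible profile, and we study
\[
N(\lambda)=\#\{m\colon\Bo\,\omega_m^2<\lambda\}\qquad\text{as }\lambda\to\infty.
\]

\begin{theorem}\label{thm:weyl}
For either edge condition, if $\D$ is deeper than a profile $h$ with $\lim_{t\to0}h(t)/t^{5/2}=\infty$, then
\begin{equation}\label{eq:weyl}
\lim_{\lambda\to\infty}\lambda^{-2/3}N(\lambda)=\frac{|\F|}{4\pi}.
\end{equation}
If $\D$ is somewhere shallower than a profile $h$ with $\liminf_{t\to0}h(t)/t^{5/2}<\infty$, then $\limsup\lambda^{-2/3}N(\lambda)>|\F|/4\pi$.
\end{theorem}

To describe the excess, let $5/2\le\alpha<\alpha_*$ and $\gamma=1/(4-\alpha)\ge2/3$. Consider the quadratic form
\[
P_\nu[u,v]=\int_0^\infty\Big(t^\alpha(u'^2+u^2)+v'^2+v^2-2\sqrt\nu\,uv\Big)\,dt
\]
on pairs of locally absolutely continuous functions on $(0,\infty)$ that vanish for large $t$ and satisfy $P_0[u,v]<\infty$, with $v(0)=0$ in the pinned case. The product $uv$ is integrable by Lemma~\ref{lem:tail}. Let $\nu_j$ be the infimum of the $\nu>0$ for which $P_\nu$ is negative definite on some $j$-dimensional subspace. Pairs $u=v$ with disjoint supports show that $\nu_j<\infty$. Define
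\[
K_\alpha=\frac1\pi\sum_{j=1}^\infty\nu_j^{-\gamma}\in(0,\infty].
\]
This constant depends only on $\alpha$ and on the choice of a free or a pinned edge.

\begin{theorem}\label{thm:edge}
Let $\partial\F$ be smooth, and let $\D$ have an edge \eqref{eq:power} of order $\alpha\in[5/2,\alpha_*)$. Then $K_\alpha<\infty$ and
\[
N(\lambda)=\frac{|\F|}{4\pi}\lambda^{2/3}+K_\alpha\lambda^\gamma\int_{\partial\F}\beta^{-\gamma}\,ds+o(\lambda^\gamma).
\]
The two terms have the same order when $\alpha=5/2$. For $\alpha>5/2$, the first is absorbed in the remainder.
\end{theorem}

Since \eqref{eq:minmax} imposes no differential equation on the trial pairs, they can be cut into pieces. We can then use Dirichlet--Neumann bracketing \cite{CH53}, together with estimates on small cells in the manner of Birman and Solomyak \cite{BS80}. Boundary terms given by a sum over a half-line spectrum are familiar for degenerate elliptic operators \cite{VS74}, and depth-independent trial potentials come from shallow water theory \cite{Tro65,THO21}.

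\subsection{Counting by the negative index.}
For a quadratic form $Q$, let $\ind Q$ be the supremum of the dimensions of the subspaces on which $Q$ is negative definite. We use three facts from linear algebra.
\begin{enumerate}
\item[(I1)] $\ind(Q+Q')\le\ind Q+\ind Q'$, and the index of a direct sum is the sum of the indices.
\item[(I2)] If $J$ is linear and $Q\ge Q'\circ J$ on a subspace of codimension $k$, then $\ind Q\le\ind Q'+k$.
\item[(I3)] Let $a_1,a_2$ be quadratic, $b$ bilinear, and $\kappa_1,\kappa_2>0$. Then $\kappa_1a_1[\Phi]+\kappa_2a_2[\xi]-2\sqrt\lambda\,b(\Phi,\xi)$ has the same index as $a_1[\Phi]+a_2[\xi]-2\sqrt{\lambda/(\kappa_1\kappa_2)}\,b(\Phi,\xi)$.
\end{enumerate}
Write $\E=\int_\D|\nabla\Phi|^2+\int_\F|\nabla\xi|^2$. For measurable $E\subset\F$, define the nondecreasing function
\[
M_E(\lambda)=\ind\Big(\E-2\sqrt\lambda\int_E\Phi\xi\Big)\qquad\text{on }\dot H^1(\D)\times V.
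\]
For disjoint $E,E'$ and $0<\theta<1$, splitting $\E=(1-\theta)\E+\theta\E$ gives
\begin{equation}\label{eq:fan}
M_{E\cup E'}(\lambda)\le M_E\big(\lambda/(1-\theta)^2\big)+M_{E'}\big(\lambda/\theta^2\big).
\end{equation}

By \eqref{eq:diag}, $N(\Bo\,\omega^2)$ is the index of $D+S-\omega\langle\cdot,\cdot\rangle$ on $\HH$, which we view as a subspace of codimension two in $\dot H^1(\D)\times V$. The terms of $S$ that contain $q$ and $\chi$ are compact on $V$. Hence $|2\Bo\,S[\xi]-\|\nabla\xi\|^2|\le\theta\|\nabla\xi\|^2$ on a subspace of finite codimension, and
\[
M_\F\big(\lambda/(1+\theta)\big)-C_\theta\le N(\lambda)\le M_\F\big(\lambda/(1-\theta)\big)+C_\theta.
\]
It therefore suffices to prove both theorems with $M_\F$ in place of $N$. We begin with bounds of the correct order.

\begin{lemma}\label{lem:rough}
Let $5/2\le\alpha<\alpha_*$. There is a constant $C$, depending only on $\F$, $\alpha$, and the edge condition, with the following properties.
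\begin{enumerate}
\item[(a)] If $\overline E\subset\F$, then $\limsup\lambda^{-2/3}M_E(\lambda)\le C|\overline E|$.
\item[(b)] If $\D$ is deeper than $h$, and $h(t)\ge bt^\alpha$ near $0$ for a constant $b>0$, then $\limsup\lambda^{-\gamma}M_{\F_\eps}(\lambda)\le C(\eps+b^{-\gamma})$ for all sufficiently small $\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the cube $\Omega_1$ and the cusp $\Omega_{t^\alpha}$. On each, the two linear conditions $\int_{\Omega'}\Phi=0=\int_R\xi$ imply $\int_R|\Phi\xi|\le C\|\nabla\Phi\|\|\nabla\xi\|$. For the cube, this follows from the trace and Poincar\'e inequalities. For the cusp, where we require $\xi=0$ on $\{t=0\}$ in the pinned case, it follows from Lemma~\ref{lem:tail}.

A \emph{cell} of side $\ell$ and depth $p\le\ell$ is the image of one of these domains under $(s,t,z)\mapsto(s_0+\ell s,\,t_0+\ell t,\,pz)$. The Dirichlet integral of $\Phi$ on the cell is at least $p$ times that of its pullback, while that of $\xi$ is unchanged. Hence, under two linear conditions,
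\[
\int_{\rm top}|\Phi\xi|\le C\ell^2p^{-1/2}\|\nabla\Phi\|_{L^2(\rm cell)}\|\nabla\xi\|_{L^2(\rm top)}.
\]
Suppose that $E$ is covered, up to a null set, by the tops of $n$ cells with $p/\ell^4=\mu$. Suppose also that the cells lie in $\D$, are taken in a fixed finite family of bi-Lipschitz charts, and overlap at most twice in each chart. Summing, we get $2\int_E|\Phi\xi|\le(C_1/\mu)^{1/2}\E$ on a subspace of codimension at most $2n$. We take $\mu=C_1\lambda$, so that $M_E(\lambda)\le2n$. It remains to count cells.

(a) Fix finitely many smooth charts of $\Sigma$, and compact subsets of them that cover $\overline\F$. In each chart, use the cubes with $\ell=p=\mu^{-1/3}$ whose tops are grid squares meeting $\overline E$ within the compact subset. For large $\mu$ they lie in $\D$. Since $\overline E$ is compact, $\limsup n\ell^2\le C|\overline E|$.

(b) Fix finitely many boundary charts with a common constant $c$, such that their strips $\{t<c\eps\}$ cover $\F_\eps$ for small $\eps$. Put $b'=bc^{-\alpha}$, and take $\eps$ so small that $2c\eps<1$ and $h_-(t)\ge b't^\alpha$ for $t\le2c\eps$. Define
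\[
p(t)=\min(b't^\alpha,\mu^{-1/3}),\qquad\ell(t)=\big(p(t)/\mu\big)^{1/4},\qquad\tau=(b'/\mu)^\gamma.
\]
Then $p\le\ell$ and $\ell(2t)\le2\ell(t)$. For large $\mu$, we also have $p(\tau)=b'\tau^\alpha$, $\ell(\tau)=\tau$, and $\ell(t)\le t$ for $t\ge\tau$.

In each chart, cover $\{0<t<\tau\}$ by at most $2/\tau$ cusp cells of side $\tau$ and depth $p(\tau)$. Set $t_1=\tau$ and $t_{j+1}=t_j+\ell(t_j)$, stopping at the first term that exceeds $c\eps$. Cover $\{t_j<t<t_{j+1}\}$ by at most $2/\ell(t_j)$ rectangular cells of side $\ell(t_j)$ and depth $p(t_j)$. All these cells lie in $\Omega_{h_-}$. Since $\ell(t)\le2\ell(t_j)$ on $[t_j,t_{j+1}]$, their number is at most
\[
\frac2\tau+8\int_\tau^{2c\eps}\frac{dt}{\ell(t)^2}
\le\frac2\tau+8\int_\tau^{2c\eps}\Big(\mu^{2/3}+\tau^{\alpha/2-2}t^{-\alpha/2}\Big)dt
\le C\Big(\eps\mu^{2/3}+\frac1\tau\Big),
\]
where the last step uses $\alpha>2$. As $\gamma\ge2/3$, this proves (b).
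\end{proof}

\subsection{Two model domains.}
For a model domain $\Omega\subset\{z<0\}$ with top $\Gamma\subset\{z=0\}$, let $M^+(\lambda)$ be the index of
\[
Q_\lambda=\int_\Omega|\nabla\Phi|^2+\int_\Gamma|\nabla\xi|^2-2\sqrt\lambda\int_\Gamma\Phi\xi
\]
on $\dot H^1(\Omega)\times H^1(\Gamma)$. Let $M^-(\lambda)$ be its index on a smaller space, specified below, whose elements can be extended by zero.

The first model is the box $(0,L)^2\times(-p,0)$. For $M^-$, we require $\Phi=0$ on the sides and bottom, and $\xi=0$ on $\partial\Gamma$. Expand in a double cosine series for $M^+$, and in a double sine series for $M^-$. A wave vector of length $k$ contributes the form
\[
\int_{-p}^0(\phi'^2+k^2\phi^2)\,dz+k^2y^2-2\sqrt\lambda\,\phi(0)y,\qquad y\in\R,
\]
whose index is at most one. For $k>0$, minimizing over $\phi$ with $\phi(0)$ fixed shows that the index is one exactly when $k^3\tanh(kp)<\lambda$ in the first case, and $k^3\coth(kp)<\lambda$ in the second. Counting points of $(\pi/L)\mathbb Z^2$ in a quarter disc gives
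\begin{equation}\label{eq:box}
\lim_{\lambda\to\infty}\lambda^{-2/3}M^\pm(\lambda)=\frac{L^2}{4\pi}.
\end{equation}

The second model is the wedge $\{(s,t)\in\Gamma,\ -bt^\alpha<z<0\}$, where $\Gamma=(0,L)\times(0,\eps)$, $\eps\le1$, and $5/2\le\alpha<\alpha_*$. In the pinned case, we require $\xi=0$ on $\{t=0\}$ for both $M^+$ and $M^-$. For $M^-$, we also require that $\Phi$ be independent of $z$, and that $\Phi$ and $\xi$ vanish at $s=0$, at $s=L$, and near $t=\eps$.

\begin{lemma}\label{lem:wedge}
For the wedge, $\liminf\lambda^{-\gamma}M^-(\lambda)\ge K_\alpha Lb^{-\gamma}$. If $K_\alpha<\infty$ and $\alpha b\eps^{\alpha-1}\le\theta\le1/2$, then
\[
\limsup_{\lambda\to\infty}\lambda^{-\gamma}M^+(\lambda)\le\Big(\frac{1+\theta}{1-\theta}\Big)^{2\gamma}K_\alpha Lb^{-\gamma}+C_\theta L\eps,
\]
where $C_\theta$ depends only on $\theta$.
\end{lemma}
\begin{proof}
We compare $Q_\lambda$ with the shallow water form
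\[
Q_\mu^{\rm sh}[u,v]=\int_\Gamma\Big(t^\alpha|\nabla u|^2+|\nabla v|^2-2\sqrt\mu\,uv\Big),
\]
taken on pairs of finite energy that vanish near $t=\eps$, with $v=0$ on $\{t=0\}$ in the pinned case. By Lemma~\ref{lem:tail}, its last term is continuous in the energy norm. Expansion in $\sin(ks)$ or in $\cos(ks)$, with $k=\pi n/L$, therefore splits it into the forms
\begin{equation}\label{eq:mode}
\int_0^\eps\Big(t^\alpha(u'^2+k^2u^2)+v'^2+k^2v^2-2\sqrt\mu\,uv\Big)\,dt.
\end{equation}
For $k>0$, taking $kt$ as the new variable multiplies the parts in $u$, in $v$, and in $uv$ by $k^{1-\alpha}$, $k$, and $k^{-1}$, respectively. By (I3), the index of \eqref{eq:mode} equals that of $P_\nu$, with $\nu=\mu k^{\alpha-4}$, on pairs supported in $[0,k\eps)$.

\emph{Lower bound.} For $\Phi$ independent of $z$, (I3) turns $Q_\lambda$ into $Q_\mu^{\rm sh}$ with $\mu=\lambda/b$. Fix $J$ and numbers $\nu_j'>\nu_j$ for $j\le J$. For each $j\le J$, choose a $j$-dimensional space on which $P_{\nu_j'}$ is negative definite. All these spaces are supported in one interval $[0,\Lambda]$. Each sine mode with $k>\Lambda/\eps$ then has index at least $\#\{j\le J\colon k\le(\mu/\nu_j')^\gamma\}$. Summing over $k$ gives
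\[
M^-(\lambda)\ge\frac L\pi\sum_{j\le J}(\mu/\nu_j')^\gamma-O(1).
\]
Divide by $\lambda^\gamma$ and let $\lambda\to\infty$, then $\nu_j'\downarrow\nu_j$, and then $J\to\infty$.

\emph{Upper bound for the shallow form.} Use cosines. The modes with $k>0$ have total index at most
\[
\sum_j\#\{n\ge1\colon\pi n/L\le(\mu/\nu_j)^\gamma\}\le K_\alpha L\mu^\gamma.
\]
By \eqref{eq:wP}, the form with $k=0$ is at least $\frac12P_{4\mu}$. Its index is thus at most $\#\{j\colon\nu_j\le4\mu\}$, which is $o(\mu^\gamma)$ because $\sum\nu_j^{-\gamma}<\infty$. Hence
\begin{equation}\label{eq:shallow}
\ind Q_\mu^{\rm sh}\le K_\alpha L\mu^\gamma+o(\mu^\gamma).
\end{equation}

\emph{Reduction to the shallow form.} Put $h=bt^\alpha$, so that $h'\le\theta$. Let $u$ be the depth average of $\Phi$, and let $\ell=c_\theta\lambda^{-1/3}$, with $c_\theta$ to be chosen. For large $\lambda$, partition $\Gamma$ into at most $4L\eps/\ell^2$ rectangles with sides between $\ell/2$ and $\ell$. Call a rectangle \emph{deep} if $h>\ell$ throughout it. Require $\xi$ to have mean zero on every rectangle, and require $u$ and the trace of $\Phi$ to have mean zero on every deep one. These are at most $12L\eps/\ell^2$ linear conditions.

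For a rectangle $A$, let $e_A$ be the integral of $|\nabla\Phi|^2$ over the part of the wedge beneath $A$. If $A$ is deep, the trace and Poincar\'e inequalities on $A\times(-\ell,0)$ give $\int_A\Phi^2\le C\ell e_A$, and Lemma~\ref{lem:avg} gives
\begin{equation}\label{eq:deep}
\int_Au^2\le C\ell^2\int_A|\nabla u|^2\le C\ell\int_Ah|\nabla u|^2\le C\ell e_A.
\end{equation}
If $A$ is not deep, then $h\le2\ell$ on $A$, and the same lemma gives $\int_A(\Phi-u)^2\le2\ell e_A$. For large $\lambda$, every rectangle that meets $\{t\ge\eps/2\}$ is deep. With $\rho_\eps(t)=\rho(t/\eps)$, we conclude that
\begin{equation}\label{eq:small}
\int_\Gamma(\Phi-\rho_\eps^2u)^2\le C\ell\int_\Omega|\nabla\Phi|^2,\qquad\int_\Gamma\xi^2\le C\ell^2\int_\Gamma|\nabla\xi|^2,
\end{equation}
where $C$ is an absolute constant. Set $\tilde u=\rho_\eps u$ and $\tilde\xi=\rho_\eps\xi$. If $c_\theta$ is small enough, \eqref{eq:small} implies
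\[
2\sqrt\lambda\,\Big|\int_\Gamma(\Phi\xi-\tilde u\tilde\xi)\Big|\le Cc_\theta^{3/2}Q_0\le\theta Q_0.
\]
By \eqref{eq:deep} and \eqref{eq:small}, $\int_\Gamma\rho_\eps'^2(hu^2+\xi^2)\le o(1)Q_0$ as $\lambda\to\infty$. Together with Lemma~\ref{lem:avg}, this yields
\[
\int_\Gamma\big(h|\nabla\tilde u|^2+|\nabla\tilde\xi|^2\big)\le\big(1+\theta^2+o(1)\big)Q_0\le(1+\theta)Q_0
\]
for large $\lambda$. Under our linear conditions, therefore,
\[
Q_\lambda\ge\frac{1-\theta}{1+\theta}\int_\Gamma\big(bt^\alpha|\nabla\tilde u|^2+|\nabla\tilde\xi|^2\big)-2\sqrt\lambda\int_\Gamma\tilde u\tilde\xi.
\]
By (I2) and (I3), $M^+(\lambda)\le12c_\theta^{-2}L\eps\lambda^{2/3}+\ind Q_\mu^{\rm sh}$, where $\mu=\big(\frac{1+\theta}{1-\theta}\big)^2\lambda/b$. The result follows from \eqref{eq:shallow}.
\end{proof}

\subsection{Proofs of the asymptotic formulas.}
The coupling $\int\Phi\xi\,dA$ has no sign, so we use coordinates that preserve it exactly. If $dA=a(s,r)\,ds\,dr$ in a smooth chart, then
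\begin{equation}\label{eq:area}
t=\int_0^ra(s,r')\,dr'\qquad\text{gives}\qquad dA=ds\,dt.
\end{equation}
Fix $\theta,\eta\in(0,1/2)$. Apply \eqref{eq:area} to geodesic normal coordinates at a point of $\F$. Near that point, the Dirichlet integrals of $\Phi$ and $\xi$ then agree with their Euclidean expressions in $(s,t,z)$ up to a factor $1+\theta$. Cover a large compact subset of $\F$ by finitely many such charts, and fill them one after another with small grid squares. We obtain a finite union $G\subset\F$ of disjoint closed coordinate squares with $|\F\setminus G|<\eta$. Beneath these squares, take disjoint boxes of small depth contained in $\D$. Restriction to the boxes, (I2), and \eqref{eq:box} give
\begin{equation}\label{eq:Gup}
\limsup_{\lambda\to\infty}\lambda^{-2/3}M_G(\lambda)\le(1+\theta)^{4/3}\frac{|G|}{4\pi}.
\end{equation}
Extension by zero gives a space of pairs supported in the boxes on which $\E-2\sqrt\lambda\langle\cdot,\cdot\rangle$ is negative definite. Its dimension is
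\begin{equation}\label{eq:Glow}
\Big((1+\theta)^{-4/3}\frac{|G|}{4\pi}+o(1)\Big)\lambda^{2/3}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
By \eqref{eq:Glow}, $\liminf\lambda^{-2/3}M_\F(\lambda)\ge|\F|/4\pi$. Suppose that $h(t)/t^{5/2}\to\infty$. Then Lemma~\ref{lem:rough}(b) applies with $\alpha=5/2$ and every $b>0$. For small $\eps$, $\F$ is the disjoint union of $G$, $\F_\eps$, and a set $E$ with $\overline E\subset\F$ and $|\overline E|<\eta$. Applying \eqref{eq:fan} twice, and then \eqref{eq:Gup} and Lemma~\ref{lem:rough}, we find
\[
\limsup_{\lambda\to\infty}\lambda^{-2/3}M_\F(\lambda)\le\Big(\frac{1+\theta}{1-\theta}\Big)^{4/3}\frac{|\F|}{4\pi}+C\theta^{-4/3}\big(\eta+\eps+b^{-2/3}\big).
\]
Letting $\eps\to0$, $b\to\infty$, $\eta\to0$, and $\theta\to0$, in this order, proves \eqref{eq:weyl}.

Under the second hypothesis, $h(0)=0$, so the construction leading to \eqref{eq:trial} applies. Moreover, $h_+(r)\le Cr^{5/2}$ along a sequence $r\to0$. By \eqref{eq:trial} and \eqref{eq:bumps}, there is a constant $C_2$ such that, along this sequence and with $\lambda=C_2r^{-3/2}$, the form $\E-2\sqrt\lambda\langle\cdot,\cdot\rangle$ is negative on $\lfloor1/r\rfloor=\lfloor(\lambda/C_2)^{2/3}\rfloor$ pairs with disjoint supports. For small $r$, these supports miss the boxes, so we may add this number to \eqref{eq:Glow}. Since $C_2$ does not depend on $\theta$ or $\eta$,
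\[
\limsup_{\lambda\to\infty}\lambda^{-2/3}M_\F(\lambda)\ge\frac{|\F|}{4\pi}+C_2^{-2/3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:edge}]
Let $\mathcal A$ be $K_\alpha\int_{\partial\F}\beta^{-\gamma}\,ds$, with $|\F|/4\pi$ added if $\alpha=5/2$. We must show that $\lambda^{-\gamma}M_\F(\lambda)\to\mathcal A<\infty$.

Near $\partial\F$, let $s$ be the arclength parameter of the nearest boundary point, let $r=d$, and define $t$ by \eqref{eq:area}. Then $t/d\to1$ uniformly at $\partial\F$, and the metric in the coordinates $(s,t,z)$ is Euclidean on $\partial\F$. Fix $\theta$, $\eta$, and $G$ as above. Divide $\partial\F$ into finitely many arcs, of lengths $L_i$, on each of which $\beta$ is within a factor $1+\theta/2$ of a constant $b_i$. For all small $\eps$, the collar $Z=\{0<t<\eps\}$ misses $G$, and the fluid \eqref{eq:power} beneath its $i$th piece has the following properties:
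\begin{itemize}
\item it contains the wedge with $b=b_i/(1+\theta)$, and lies in the wedge with $b=b_i(1+\theta)$;
\item its Dirichlet integrals agree with the Euclidean ones up to a factor $1+\theta$;
\item $\alpha b_i\eps^{\alpha-1}\le\theta$.
\end{itemize}

Restrict the pairs that define $M^-$ on the outer wedges to the fluid, and extend them by zero. Combine them with the pairs counted in \eqref{eq:Glow}. By Lemma~\ref{lem:wedge}, the wedges add at least $(1+\theta)^{-3\gamma}K_\alpha\sum_iL_ib_i^{-\gamma}$ to the lower limit of $\lambda^{-\gamma}M_\F(\lambda)$. Letting $\theta,\eta\to0$ gives
\[
\liminf_{\lambda\to\infty}\lambda^{-\gamma}M_\F(\lambda)\ge\mathcal A.
\]
On the other hand, $M_\F(\lambda)=O(\lambda^\gamma)$ by Lemma~\ref{lem:rough} and \eqref{eq:fan}. Hence $K_\alpha<\infty$.

For the upper bound, restrict an arbitrary pair to the boxes and the inner wedges, which are disjoint subsets of $\D$. By (I2), $M_{G\cup Z}(\lambda)$ is at most the sum of their indices $M^+((1+\theta)^2\lambda)$. The remaining set $E=\F\setminus(G\cup Z)$ satisfies $\overline E\subset\F$ and $|\overline E|<\eta$. From \eqref{eq:fan}, \eqref{eq:box}, and Lemmas~\ref{lem:rough}(a) and~\ref{lem:wedge},
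\[
\limsup_{\lambda\to\infty}\lambda^{-\gamma}M_\F(\lambda)\le(1+C\theta)\mathcal A+C_\theta\big(\eps|\partial\F|+\eta\big),
\]
with constants independent of $\eps$ and $\eta$, and $C$ independent of $\theta$. Let $\eps\to0$, then $\eta\to0$, and then $\theta\to0$.
\end{proof}

\subsection*{Example: A perfectly wetting liquid in a cylinder}
Without gravity, a perfectly wetting liquid in a circular cylinder of radius one has a hemispherical meniscus, provided that there is enough liquid to cover the bottom. In capillary units, its modes solve \eqref{eq:slosh} with $\Bo$ replaced by $1$, $q=-2$, and a pinned edge. The first Dirichlet eigenvalue of the hemisphere is $2$. It is simple and has a positive eigenfunction, so $S$ is coercive on $Y$. Near the contact line, the depth along the normal is $1/\cos d-1\sim d^2/2$. By Theorems~\ref{thm:main} and~\ref{thm:weyl}, the modes are complete, and since $|\F|=2\pi$,
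\[
\omega_m^2\sim(2m)^{3/2}\qquad\text{as }m\to\infty.
\]

\subsection*{Example: An optimal shallow container}
Let $\kappa=\sqrt\Bo$, and let $I_n$ denote the modified Bessel functions. The optimal radially symmetric container found in \cite{THO21}, for a pinned edge and one nodal diameter, has depth proportional to
\[
H(r)=\frac{1-r^2}2-\frac{I_0(\kappa)-I_0(\kappa r)}{\kappa I_1(\kappa)},\qquad0\le r\le1.
\]
Here $H(1)=H'(1)=0$ and $H''(1)=\kappa I_2(\kappa)/I_1(\kappa)>0$. The container thus has an edge of order $2$ and is not Lipschitz. Theorem~\ref{thm:main}(a) and \eqref{eq:weyl} apply to the full three-dimensional problem in it.

\section{Discussion}\label{sec:disc}
For an edge of order $\alpha$, we have found three regimes. If $\alpha<5/2$, the modes are complete and the frequencies have the same leading asymptotics as in a Lipschitz container. If $5/2\le\alpha<\alpha_*$, the modes remain complete, but the contact line contributes to the leading term. If $\alpha\ge\alpha_*$, the min-max values stay bounded. Several questions are not settled here.

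\begin{enumerate}
\item For a pinned edge of order exactly $4$, the proof of Lemma~\ref{lem:tail} still shows that $T$ is bounded. Thus $\omega_1>0$, while $\sup_m\omega_m<\infty$. We do not determine when $\omega_1$ is attained.
\item Our criteria compare the depth with a function of the distance to the contact line. They are not claimed to be sharp when the fluid is thin only at isolated points, as it is above a submerged body that touches the surface.
\item For $2\le\alpha<\alpha_*$, the spectrum is discrete at every finite Bond number but not at $\Bo=\infty$; see Remark~\ref{rem:NT}. It would be useful to know how the frequencies accumulate as $\Bo\to\infty$, and what replaces the first-order perturbation formula of \cite{THO17}.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{BS79} T. B. Benjamin and J. C. Scott, \emph{Gravity-capillary waves with edge constraints}, J. Fluid Mech. 92 (1979), 241--267.
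\bibitem{BS80} M. Sh. Birman and M. Z. Solomyak, \emph{Quantitative Analysis in Sobolev Imbedding Theorems and Applications to Spectral Theory}, Amer. Math. Soc. Transl. Ser. 2, vol. 114, 1980.
\bibitem{Cas26} G. Cassoni, \emph{Curvature-corrected sloshing spectra for cylindrical tanks in microgravity}, arXiv:2605.00168.
\bibitem{CH53} R. Courant and D. Hilbert, \emph{Methods of Mathematical Physics}, vol. 1, Interscience, 1953.
\bibitem{KLP} M. Karpukhin, J. Lagac\'e, and I. Polterovich, \emph{Weyl's law for the Steklov problem on surfaces with rough boundary}, arXiv:2204.05294.
\bibitem{KK01} N. D. Kopachevsky and S. G. Krein, \emph{Operator Approach to Linear Problems of Hydrodynamics}, vol. 1, Birkh\"auser, 2001.
\bibitem{Mar13} J. Martin, \emph{On continuous spectrum of the linearised water-wave problem in bounded domains}, Ann. Acad. Sci. Fenn. Math. 38 (2013), 413--431.
\bibitem{Moi64} N. N. Moiseev, \emph{Introduction to the theory of oscillations of liquid-containing bodies}, Adv. Appl. Mech. 8 (1964), 233--289.
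\bibitem{Mys87} A. D. Myshkis, V. G. Babskii, N. D. Kopachevskii, L. A. Slobozhanin, and A. D. Tyuptsov, \emph{Low-Gravity Fluid Mechanics}, Springer, 1987.
\bibitem{NT10} S. A. Nazarov and J. Taskinen, \emph{On essential and continuous spectra of the linearized water-wave problem in a finite pond}, Math. Scand. 106 (2010), 141--160.
\bibitem{Roz23} G. Rozenblum, \emph{Weyl asymptotics for Poincar\'e--Steklov eigenvalues in a domain with Lipschitz boundary}, J. Spectr. Theory 13 (2023), 755--804.
\bibitem{Sus86} T. A. Suslina, \emph{On the asymptotics of the spectrum for some problems, connected with oscillations of liquids}, Zap. Nauchn. Sem. LOMI 152 (1986), 158--164.
\bibitem{Sus21} T. A. Suslina, \emph{Asymptotics of the spectrum of variational problems arising in the theory of fluid oscillations}, Contemp. Math. Fundam. Dir. 67 (2021), 363--407.
\bibitem{THO17} C. H. Tan, C. Hohenegger, and B. Osting, \emph{A variational characterization of fluid sloshing with surface tension}, SIAM J. Appl. Math. 77 (2017), 995--1019.
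\bibitem{THO21} C. H. Tan, C. Hohenegger, and B. Osting, \emph{An isoperimetric sloshing problem in a shallow container with surface tension}, arXiv:2111.03766.
\bibitem{Tro65} B. A. Troesch, \emph{An isoperimetric sloshing problem}, Comm. Pure Appl. Math. 18 (1965), 319--338.
\bibitem{VS74} I. L. Vulis and M. Z. Solomyak, \emph{Spectral asymptotics of second-order degenerate elliptic operators}, Izv. Akad. Nauk SSSR Ser. Mat. 38 (1974), 1362--1392.
\end{thebibliography}

\end{document}
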